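\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\numberwithin{equation}{section}

\begin{document}

\title[The Picard group of the moduli of sheaves]{Restriction to the minimal section and\\ the Picard group of the moduli of sheaves\\ on a ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
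\maketitle

\section{Introduction}

Let $\pi:X\to C$ be a ruled surface over a smooth complex projective curve of genus $g\geq 1$, with fibre $f$ and minimal section $C_0$, and put $e=-(C_0^2)$. For an ample divisor $H$, write $\overline M_H(r;c_1,c_2)$ for the moduli space of Gieseker semi-stable sheaves. Its Picard group was studied by Qin [Q] in rank 2, and by Yoshioka [Y2] for $(c_1,f)=0$. In [Y1], Yoshioka treated the case
\[
e>2g-2,\qquad r\geq 3,\qquad 0<(c_1,f)<r,
\]
and we keep these hypotheses throughout. For $g\geq2$ and $H$ off the walls, he showed that the Picard group is the sum of the Picard group of a product of two Jacobians and a free group of rank 2 or 3 generated by determinant line bundles. We shall give a simpler proof of this theorem (Theorem \ref{main}), and also of its counterpart for $g=1$ (Theorem \ref{elliptic}).

The proof in [Y1], which is the only one we know of, crosses the walls one at a time and estimates the Harder--Narasimhan strata at each of them. It then uses a local factoriality theorem of Drezet, an index computation on auxiliary bundles over Quot schemes and, in one case, the normal bundle of a divisor of jumping sheaves. The recent note [Y3] returns to the existence question, again by wall-crossing, but not to the Picard group.

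We replace these steps by two observations. First, a vector bundle which is $\mu$-semi-stable for $C_0+yf$ and stable on $C_0$ is $\mu$-stable for every ample $C_0+xf$ with $x<y$. Stability on $C_0$ fails only in codimension $\geq2$, so all walls are passed at once. Secondly, if sheaves on $C$ are allowed to have torsion, the jumping divisor lies in the same family of extensions as the general sheaf, and its class needs no separate computation.

The other ingredients come from earlier work. The extensions \eqref{ext} appear in [Y1] and in Walter's paper [W], and our Lemmas \ref{restr} and \ref{model} are variants of his Lemmas 4 and 5. Restriction to the negative section and convexity in the polarization are familiar tools on Hirzebruch surfaces; see Coskun and Huizenga [C-H]. Proposition \ref{curve} rests on the parametrization of bundles used by Drezet and Narasimhan [D-N], and in rank $\geq2$ it is essentially known (cf. [B-H]). The passage from the stack to the moduli space follows the pattern of Hoffmann [H] for curves, with Le Potier's descent argument [H-L, 8.1]. No result of [Y1], [Y2] or [Y3] is used, and the Picard groups of moduli of bundles on curves are not assumed.

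Section 2 fixes the notation, and section 3 treats sheaves on a curve. In section 4, we shall compare the stack of semi-stable sheaves with a stack of extensions. The Picard group is computed in section 5.

\section{Preliminaries}

\subsection{}Notation

We write $c_1=r_1C_0+df$ and $r_2=r-r_1$. For $x\in\mathbb Q$, the class $H_x=C_0+xf$ is ample if and only if $x>e$. We set $\mu_x(E)=(c_1(E),H_x)/\rk E$. As in [Y1], let
\[
\Delta=\frac1r\Bigl(c_2-\frac{r-1}{2r}c_1^2\Bigr),\qquad
x_0=\frac e2+\frac{r^2}{r_1r_2}\Delta,\qquad
x_1=x_0-\frac r{r_1r_2}.
\]
The class in $K(X)$ of a sheaf $E$ of type $(r;c_1,c_2)$ is uniquely of the form $\pi^*A_1(C_0)+\pi^*A_2$ with $A_i\in K(C)$, and $A_1=\pi_!(E(-C_0))$. The rank of $A_i$ is $r_i$. Its degree $d_i$ is determined by $d_1+d_2=d$ and $c_2=r_1d-d_1-\binom{r_1}2e$. Substituting, we get
\begin{equation}\label{x0}
x_0=e+\frac{d_2}{r_2}-\frac{d_1}{r_1}.
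\end{equation}
Let $J^m=\Pic^m(C)$ and $J=J^{d_1}\times J^{d_2}$. The rule $E\mapsto(\det A_1,\det A_2)$ defines a morphism $\alpha$ to $J$ from the base of any flat family, and hence from the moduli space. For a flat family $E$ on $S\times X$ and $u\in K(X)$, we set
\[
\kappa(u)=\det p_{S!}(E\otimes u)\in\Pic(S).
\]
Let $K(r;c_1,c_2)$ be the group of those $u$ with $\chi(E\otimes u)=0$ for $E$ of type $(r;c_1,c_2)$.

An ample $H_x$ \emph{lies on a wall} if some sheaf of type $(r;c_1,c_2)$ has a filtration whose factors are torsion free, have $\Delta\geq0$ and the same slope $\mu_x$, but do not all have the same $c_1/\rk$ in $H^2(X,\mathbb Q)$.

For $x>e$, let $\cM_x^\mu$ be the stack of $\mu_x$-semi-stable torsion free sheaves of type $(r;c_1,c_2)$, and $\cM_x$ the open substack of Gieseker semi-stable sheaves. Both are of finite type.

\subsection{}
We call an open substack \emph{big} if its complement has codimension $\geq2$. Let $\cS$ be a smooth algebraic stack which has a big open substack of finite type. We use the following standard facts.
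\begin{enumerate}
\item[(P1)] For an open substack $\cU$, the map $\Pic(\cS)\to\Pic(\cU)$ is surjective, and its kernel is generated by the prime divisors contained in $\cS\setminus\cU$. In particular it is bijective if $\cU$ is big.
\item[(P2)] If $\cV\to\cS$ is a vector bundle or a vector bundle stack, then $\Pic(\cS)\to\Pic(\cV)$ is bijective.
\end{enumerate}
In (P2) the inverse is restriction to the zero section: scalar multiplication $\mathbb A^1\times\cV\to\cV$ joins the identity to the zero map, and $\Pic(\mathbb A^1\times\cV)=\Pic(\cV)$.

Our vector bundle stacks arise in the usual way. Let $G'$ and $G''$ be $\cS$-flat families of sheaves on a smooth projective curve or surface, with $\Ext^2(G''_s,G'_s)=0$ for all $s$. Then the extensions of $G''_s$ by $G'_s$ form a vector bundle stack over $\cS$, with fibres $[\Ext^1(G''_s,G'_s)/\Hom(G''_s,G'_s)]$.

\section{Sheaves on a curve}

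\subsection{}
Let $D$ be a smooth projective curve of genus $h$, and let $\cC_D(n,m)$ be the stack of all coherent sheaves $F$ on $D$ of rank $n\geq1$ and degree $m$. It is smooth and irreducible of dimension $-\chi(F,F)$. We recall some well-known estimates.

\begin{lem}\label{codim}
The following hold in $\cC_D(n,m)$.

(1) The sheaves with torsion of length $\geq l$ have codimension $\geq nl$.

(2) The vector bundles $F$ having a subbundle $F'$ of given degree and given rank $n'$, $0<n'<n$, have codimension at least
\[
n'(n-n')\bigl(h-1+\mu(F')-\mu(F/F')\bigr).
\]
Thus, for $h\geq2$, the semi-stable bundles form a big open substack if $n\geq2$, and so do the stable bundles if $n\geq3$.

(3) If $h=0$, the vector bundles having a line bundle summand of negative degree have codimension $\geq m+1$.
\end{lem}

\begin{proof}
By 2.2, the exact sequences $0\to F'\to F\to F''\to0$ with given ranks and degrees form a stack of dimension
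\[
-\chi(F',F')-\chi(F'',F'')-\chi(F'',F')=-\chi(F,F)+\chi(F',F'').
\]
Its map to $\cC_D(n,m)$ is representable, so the image has codimension at least $-\chi(F',F'')$. Riemann--Roch now gives (1) and (2).

On $\mathbb P^1$ the vector bundles have no moduli, and the point $F$ has codimension $\dim\Ext^1(F,F)$. If $\cO(a)$ is a summand with $a<0$, this is at least
\[
\dim\Ext^1(F,\cO(a))=h^0(F(-a-2))\geq h^0(F(-1))=m+h^1(F(-1))\geq m+1.\qedhere
\]
\end{proof}

\subsection{}
We write $\cC(n,m)$ for $\cC_C(n,m)$. By Lemma \ref{codim}, it has the following big open substack $\cB$ of finite type. If $n=1$, $\cB$ consists of the sheaves with torsion of length $\leq1$. If $n\geq2$, it consists of the vector bundles all of whose subbundles have slope $\leq m/n+1$.

For $v\in K(C)$, let $\delta(v)=\det p_!(F\otimes v)$, where $F$ is the universal sheaf and $p$ is the projection to $\cC(n,m)$. We fix a point $P\in C$.

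\begin{prop}\label{curve}
Let $\cS$ be an irreducible stack as in 2.2. For every $n\geq1$,
\[
\Pic(\cS\times\cC(n,m))=\Pic(\cS\times J^m)\oplus\Z\,\delta(\cO_C)\oplus\Z\,\delta(\cO_P),
\]
where the first summand is pulled back by the determinant.
\end{prop}

\begin{proof}
A Poincar\'e bundle gives a section $L\mapsto L\oplus\cO_C^{n-1}$ of the determinant, so the pull-back is injective. Let $\Lambda$ be its cokernel. We first show that $\Lambda$ can be generated by two elements.

The stack $\cL$ of line bundles of degree $m$ is $J^m\times B\mathbb G_m$, so
\begin{equation}\label{line}
\Pic(\cS\times\cL)=\Pic(\cS\times J^m)\oplus\Z.
\end{equation}
If $n=1$, then $\cB\setminus\cL$ is the irreducible family of sheaves $L\oplus\cO_Q$, $Q\in C$, and the claim follows from (P1).

Let $n\geq2$. Tensoring with a fixed line bundle does not change $\Lambda$, so we may assume that every $F\in\cB$ is globally generated with $H^1(F)=0$. Let $\cW\to\cB$ be the vector bundle of pairs $(F,s)$ with $s\in\Hom(\cO_C^{n-1},F)$. Evaluation of $s$ at a point of $C$ is a surjection of vector bundles over $\cB\times C$, and the $n\times(n-1)$ matrices of rank $<n-1$ form an irreducible variety of codimension 2. Hence the pairs for which $s$ drops rank somewhere form an irreducible proper closed subset $\Sigma$ of $\cW$. The complement $\cW\setminus\Sigma$ is open in the stack of extensions
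\[
0\to\cO_C^{n-1}\to F\to L\to0,\qquad L\in\cL,
\]
which is a vector bundle stack over $\cL$. By (P1) and (P2), the group $\Pic(\cS\times\cC(n,m))=\Pic(\cS\times\cW)$ is generated by $\Pic(\cS\times\cL)$ and at most one further class, that of $\cS\times\Sigma$. With \eqref{line}, this proves the claim.

Now let $T_1=\cO_P$, and let $T_2$ be a line bundle of degree $m$. Choose sheaves $T_i\oplus G_i$ in $\cC(n,m)$ and a point $t$ of $\cS$. The scalar automorphisms of $T_i$ act with some weight on the fibre of any line bundle at $(t,T_i\oplus G_i)$. The two weights define a homomorphism $\Lambda\to\Z^2$, which sends $\delta(v)$ to $(\chi(T_1\otimes v),\chi(T_2\otimes v))$, the products being taken in $K(C)$. Thus $\delta(\cO_C)$ and $\delta(\cO_P)$ go to the basis $(1,m+1-g)$, $(0,1)$. A surjection onto $\Z^2$ from an abelian group with two generators is an isomorphism.
\end{proof}

\section{The locus of stable sheaves}

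\subsection{}
We begin by restricting sheaves to the fibres and to $C_0$.

\begin{lem}\label{restr}
For $x>e$, the stack $\cM_x^\mu$ is smooth. If $D$ is $C_0$ or a fibre, then restriction $\cM_x^\mu\to\cC_D(r,(c_1,D))$ is a smooth morphism.
\end{lem}

\begin{proof}
We have $-K_X\equiv2C_0+(e-2g+2)f$ with $e-2g+2\geq1$. Hence $K_X$ and $K_X+D$ have negative degree with respect to $H_x$. By semi-stability and Serre duality, $\Ext^2(E,E)=\Ext^2(E,E(-D))=0$ for $E\in\cM_x^\mu$. The first vanishing shows that $\cM_x^\mu$ is smooth. Since $E$ is torsion free, $0\to E(-D)\to E\to E|_D\to0$ is exact. So flat families restrict to flat families, and the second vanishing shows that the differential
\[
\Ext^1_X(E,E)\to\Ext^1_X(E,E|_D)=\Ext^1_D(E|_D,E|_D)
\]
is surjective.
\end{proof}

\begin{cor}\label{fibres}
The vector bundles form a big open substack of $\cM_x^\mu$. If $r_1\geq2$, so do the vector bundles which are

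(a) globally generated on every fibre, and

(b) isomorphic to $\cO(1)^{r_1}\oplus\cO^{r_2}$ on some fibre.
\end{cor}

\begin{proof}
Fix a fibre $l$ and apply Lemmas \ref{restr} and \ref{codim}. The sheaf $E|_l$ has torsion only in codimension $\geq r\geq3$, and is a vector bundle with a negative summand only in codimension $\geq r_1+1$. Letting $l$ vary lowers these codimensions by at most one. This proves the first assertion and deals with (a). If (a) holds and (b) fails, then $(E|_l)^\vee(1)$, which has degree $r_2$, has a negative summand for our fixed $l$. This happens in codimension $\geq r_2+1\geq2$.
\end{proof}

\subsection{}
For the rest of this section we assume that $r_1\geq2$. The case $r_1=1$ will follow by duality. Let $\cE$ be the stack of extensions
\begin{equation}\label{ext}
0\to\pi^*F_1(C_0)\to E\to\pi^*F_2\to0,\qquad F_i\in\cC(r_i,d_i).
\end{equation}
With $V=\pi_*\cO_X(C_0)$, we have $\Ext^2_X(\pi^*F_2,\pi^*F_1(C_0))=\Ext^2_C(F_2,F_1\otimes V)=0$. So $\cE$ is a vector bundle stack over $\cC(r_1,d_1)\times\cC(r_2,d_2)$. We consider the following open substacks of $\cE$:
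\begin{itemize}
\item $\cE^0$, where $F_2$ is locally free;
\item $\cU_x$, where $E$ is a $\mu_x$-semi-stable vector bundle;
\item $\cU_x^s$, where $E$ is a $\mu_x$-stable vector bundle.
\end{itemize}

\begin{lem}\label{model}
Passing to the middle term identifies $\cU_x$ with a big open substack of $\cM_x^\mu$.
\end{lem}

\begin{proof}
We identify $\cU_x$ with the substack defined by (a) and (b). Let $E$ be a family of such bundles over a scheme $S$. By (a), $E(-C_0)$ has no $H^1$ on the fibres of $\pi$. Hence $F_1=\pi_*(E(-C_0))$ is locally free of rank $r_1$ and commutes with base change. By (b), the evaluation map $\pi^*F_1(C_0)\to E$ is injective on each $\{s\}\times X$. So it is injective, its cokernel $G$ is $S$-flat, and $R\pi_*(G(-C_0))=0$. The resolution of the diagonal of $X\times_CX$ gives an exact triangle
\[
\pi^*R\pi_*(G(-C_0))\otimes\Omega_{X/C}(C_0)\to\pi^*R\pi_*G\to G .
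\]
Therefore $G=\pi^*F_2$ with $F_2=\pi_*G$, and $F_2$ is $S$-flat because $\pi$ is faithfully flat.

Conversely, \eqref{ext} gives $R\pi_*(E(-C_0))=F_1$, and its first map is the evaluation map. If $E$ is locally free, then the vanishing of $R^1\pi_*(E(-C_0))$ gives (a), and (b) holds over a general point of $C$. The two constructions are thus inverse to each other.
\end{proof}

\subsection{}
The next lemma takes the place of wall-crossing.

\begin{lem}\label{convex}
Let $E$ be any vector bundle on $X$.

(1) If $E$ is semi-stable on $C_0$ and on some fibre, then it is $\mu_x$-semi-stable for all $x>e$.

(2) If $E$ is stable on $C_0$ and $\mu_y$-semi-stable, then it is $\mu_x$-stable for $e<x<y$.
\end{lem}

\begin{proof}
Let $G\subset E$ be a saturated subsheaf with $0<\rk G<\rk E$. It is locally free, and it is a subbundle outside a finite set. So $G|_D\to E|_D$ is injective for every smooth curve $D\subset X$. For any fibre $l$, we have
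\[
\mu_x(E)-\mu_x(G)=\bigl(\mu(E|_{C_0})-\mu(G|_{C_0})\bigr)+x\bigl(\mu(E|_l)-\mu(G|_l)\bigr).
\]
In (1), both brackets are non-negative. In (2), this affine function of $x$ is positive at $0$ and non-negative at $y$. Since $e>0$, both assertions follow.
\end{proof}

It is therefore enough to find semi-stable bundles at the two values $x_0$ and $x_1$. The bundle used at $x_1$ is the dual of a split extension of the kind considered in [Y1, 5.1].

\begin{lem}\label{ends}
(1) If $x>x_0$, then $\cU_x$ is empty. If $x_0>e$, then $\cU_{x_0}$ contains all extensions in which $F_1$ and $F_2$ are semi-stable vector bundles.

(2) Let $r_2=1$. If $x>x_1$, then $\cU_x\subset\cE^0$. If $x_1>e$, then $\cU_{x_1}$ contains an extension with $F_2=L\oplus\cO_P$, where $L$ is a line bundle.
\end{lem}

\begin{proof}
(1) By \eqref{x0}, $\mu_x(\pi^*F_1(C_0))-\mu_x(\pi^*F_2)=x-x_0$. This gives the first assertion and, together with Lemma \ref{convex} (1), the second.

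(2) Here $x_1=e+d_2-1-(d_1+1)/r_1$, so $\mu_{x_1}(E)=d_2-1$. If $F_2$ has torsion, then the quotient $\pi^*(F_2/\text{torsion})$ of $E$ has slope $\leq d_2-1$. It destabilizes $E$ when $x>x_1$.

For the second assertion, take a semi-stable bundle $G$ on $C$ of rank $r_1$ and degree $d_1+1$, and a subsheaf $F_1\subset G$ with quotient $\cO_P$. Then $G^\vee$ is the kernel of a surjection $\phi:F_1^\vee\to\cO_P$. Put $l=\pi^{-1}(P)$. Since $r_1\geq2$, there is a surjection $\pi^*F_1^\vee\to\cO_l(1)$ whose restriction to $C_0$ is $\phi$. Its kernel $N$ is a vector bundle, trivial on the fibres other than $l$, with $N|_{C_0}=G^\vee$. By Lemma \ref{convex} (1), $N$ is $\mu_{x_1}$-semi-stable. Dualizing and twisting, we obtain
\[
0\to\pi^*F_1(C_0)\to N^\vee(C_0)\to\cO_l=\pi^*\cO_P\to0,
\]
and $\mu_{x_1}(N^\vee(C_0))=x_1-e+(d_1+1)/r_1=d_2-1$. So we may take $E=N^\vee(C_0)\oplus\pi^*L$ with $\deg L=d_2-1$.
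\end{proof}

These bundles also show that $H_{x_0}$, and $H_{x_1}$ if $r_2=1$, lie on walls whenever they are ample.

\begin{prop}\label{big}
Let $g\geq2$ and $e<x<x_0$.

(1) If $r_2\geq2$ or $x<x_1$, then $\cU_x^s$ is big in $\cE$.

(2) If $r_2=1$ and $x>x_1$, then $\cU_x\subset\cE^0$ and $\cU_x^s$ is big in $\cE^0$.
\end{prop}

\begin{proof}
Let $y>x$. By Lemmas \ref{restr} and \ref{codim} (2), the bundles which are stable on $C_0$ form a big open substack of $\cU_y$. By Lemma \ref{convex} (2), they belong to $\cU_x^s$. Hence
\begin{equation}\label{key}
\operatorname{codim}(\cU_y\setminus\cU_x^s)\geq2\qquad\text{for all }y>x.
\end{equation}
By Lemmas \ref{ends} (1) and \ref{codim}, $\cU_{x_0}\cap\cE^0$ is big in $\cE^0$. So $\cU_x^s\cap\cE^0$ is big in $\cE^0$. Together with Lemma \ref{ends} (2), this proves (2). It also proves (1) for $r_2\geq2$, since $\cE^0$ is then big in $\cE$.

Let $r_2=1$ and $x<x_1$. The only prime divisor in $\cE\setminus\cE^0$ is the closure of the locus where $F_2$ has torsion of length one. It meets $\cU_{x_1}$ by Lemma \ref{ends} (2), and therefore meets $\cU_x^s$ by \eqref{key}.
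\end{proof}

\section{The Picard group of the moduli space}

\subsection{}
We now allow any $r_1$ with $0<r_1<r$. For a stack or scheme $\cS$ on which $\alpha$ is defined, let $\Lambda(\cS)$ be the cokernel of $\alpha^*:\Pic(J)\to\Pic(\cS)$.

\begin{prop}\label{stack}
Let $H_x$ be ample and on no wall.

(1) If $\cM_x^\mu$ is not empty, then $x<x_0$, $\cM_x^\mu$ is irreducible, and $\Lambda(\cM_x^\mu)$ is generated by four classes of the form $\kappa(u)$.

(2) Let $g\geq2$ and $x<x_0$. Then the $\mu_x$-stable bundles form a non-empty big open substack of $\cM_x^\mu$, the map $\alpha^*$ is injective, and $\Lambda(\cM_x^\mu)$ is free. Its rank is $3$ if $\min(r_1,r_2)=1$ and $x>x_1$, and is $4$ otherwise.
\end{prop}

\begin{proof}
By Corollary \ref{fibres}, all assertions can be checked on the substack of vector bundles. There we have the operation $E\mapsto E^\vee(C_0)$. It exchanges $r_1$ and $r_2$, and preserves $\Delta$, $x_0$, $x_1$ and $\mu_x$-(semi-)stability. It changes $\alpha$ by the isomorphism $(L_1,L_2)\mapsto(L_2^\vee,L_1^\vee)$. By Serre duality, it changes $\kappa(u)$ into $\kappa(u^\vee(K_X-C_0))^{-1}$. The bundles of Lemma \ref{ends} and their images under this operation show that $x\neq x_0$, and that $x\neq x_1$ if $\min(r_1,r_2)=1$. Nothing else about walls is needed here, so we may assume that $r_1\geq2$.

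By (P2) and two applications of Proposition \ref{curve},
\[
\Pic(\cE)=\Pic(J)\oplus\bigoplus_{i=1}^2\bigl(\Z\,\delta_i(\cO_C)\oplus\Z\,\delta_i(\cO_P)\bigr),
\]
where $\delta_i$ is formed from $F_i$. Pushing \eqref{ext} down to $C$, we get for $v\in K(C)$
\[
\kappa(\pi^*v(-C_0))=\delta_1(v),\qquad\kappa(\pi^*v)=\delta_1(v\otimes V)\otimes\delta_2(v).
\]
So every $\delta_i(v)$ is of the form $\kappa(u)$. Since $\cU_x$ is open in the irreducible stack $\cE$ and big in $\cM_x^\mu$, (1) follows from (P1) and Lemma \ref{ends} (1).

If $r_2=1$, then Proposition \ref{curve} and \eqref{line} give in the same way $\Pic(\cE^0)=\Pic(J)\oplus\Z^3$. By Proposition \ref{big} and Lemma \ref{model}, $\cU_x^s$ is big in $\cM_x^\mu$, and it is also big in $\cE$ or $\cE^0$, according to the case. This proves (2).
\end{proof}

\subsection{}
We write $\overline M=\overline M_{H_x}(r;c_1,c_2)$. Suppose that $H_x$ lies on no wall and that $\overline M$ is not empty. The scalar automorphisms of the sheaves act on any line bundle on the irreducible stack $\cM_x$ with a constant weight. This gives a homomorphism $w:\Pic(\cM_x)\to\Z$ which vanishes on $\alpha^*\Pic(J)$ and satisfies $w(\kappa(u))=\chi(E\otimes u)$. Taking for $u$ the class of a point, we see that $w\neq0$.

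\begin{lem}\label{descent}
Pull-back identifies $\Pic(\overline M)$ with $\ker w$. This group is generated by $\alpha^*\Pic(J)$ and $\kappa(K(r;c_1,c_2))$.
\end{lem}

\begin{proof}
We have $\cM_x=[R/GL(k)]$ for an open subscheme $R$ of a Quot scheme. The map $R\to\overline M$ is a good quotient, and the closed orbits are those of the polystable sheaves [H-L, 4.3]. A line bundle on $\overline M$ is the sheaf of invariant sections of its pull-back. So $\Pic(\overline M)$ injects into $\Pic(\cM_x)$, and the image lies in $\ker w$.

By Proposition \ref{stack} (1) and (P1), every line bundle on $\cM_x$ has the form $\alpha^*L\otimes\kappa(u)$. It has weight zero exactly when $u\in K(r;c_1,c_2)$. It remains to show that $\kappa(u)$ descends for such $u$. By Kempf's lemma [D-N, Th\'eor\`eme 2.3], a linearized line bundle descends to a good quotient if the stabilizer of every point with closed orbit acts trivially on the fibre.

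Let $E=\bigoplus E_i\otimes W_i$ be polystable, with distinct stable factors $E_i$. These satisfy Bogomolov's inequality $\Delta(E_i)\geq0$. Since $H_x$ is on no wall, they all have the same $c_1/\rk$. They also have the same reduced Hilbert polynomial, so their numerical classes are proportional to that of $E$. Hence $\chi(E_i\otimes u)=0$. The stabilizer $\prod GL(W_i)$ acts on the fibre of $\kappa(u)$ by the character $\prod\det_{W_i}^{\chi(E_i\otimes u)}$, which is therefore trivial.
\end{proof}

In particular, $\kappa$ defines a homomorphism $K(r;c_1,c_2)\to\Pic(\overline M)$. We can now prove the main theorem of [Y1]. It is stated there with the normalization $r_1\leq r_2$.

\begin{thm}[Yoshioka]\label{main}
Let $g\geq2$, and let $H_x$ be ample and on no wall. Then $\overline M$ is non-empty if and only if $x<x_0$. In that case $\alpha^*$ is injective, and the following hold.

(1) If $\min(r_1,r_2)\geq2$, then $\Pic(\overline M)\cong\Pic(J^{d_1}\times J^{d_2})\oplus\Z^3$.

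(2) If $\min(r_1,r_2)=1$, then
\[
\Pic(\overline M)\cong
\begin{cases}
\Pic(J^{d_1}\times J^{d_2})\oplus\Z^2,& x_1<x<x_0,\\
\Pic(J^{d_1}\times J^{d_2})\oplus\Z^3,& x<x_1.
\end{cases}
\]

(3) $\kappa$ maps $K(r;c_1,c_2)$ onto $\Pic(\overline M)/\Pic(J^{d_1}\times J^{d_2})$.
\end{thm}

\begin{proof}
The criterion for non-emptiness is contained in Proposition \ref{stack}. Since $\cM_x$ contains the $\mu_x$-stable bundles, it is big in $\cM_x^\mu$, and the two stacks have the same Picard group. By Proposition \ref{stack} (2) and Lemma \ref{descent}, $\alpha^*$ is injective and $\Lambda(\overline M)$ is the kernel of the non-zero homomorphism $w:\Lambda(\cM_x^\mu)\to\Z$. So $\Lambda(\overline M)$ is free, and its rank is one less than that of $\Lambda(\cM_x^\mu)$. This gives (1) and (2). Assertion (3) is part of Lemma \ref{descent}.
\end{proof}

\subsection{}
For an elliptic base curve, the corresponding statement of [Y1] leaves the rank undetermined. It can be recovered from the same description.

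\begin{thm}[Yoshioka]\label{elliptic}
Let $g=1$, let $H_x$ be ample and on no wall, and suppose that $\overline M$ is not empty. Then $\Pic(\overline M)\cong\Pic(J^{d_1}\times J^{d_2})\oplus\Z^a$ with $1\leq a\leq3$.
\end{thm}

\begin{proof}
By Proposition \ref{stack} (1) and (P1), $\Lambda(\cM_x)$ is a quotient of $\Z^4$. Since $w\neq0$, Lemma \ref{descent} shows that $\Lambda(\overline M)$ is a quotient of $\Z^3$. We must show that $\alpha^*$ is injective and that $\Lambda(\overline M)$ is torsion free and non-zero.

The map $\det:\cC(n,m)\to J^m$ is smooth, its differential being the trace. The group $\Pic^0(C)$ permutes its fibres transitively and preserves the dense open substack of vector bundles in $\cB$. This substack is therefore dense in each fibre. After the twist made in the proof of Proposition \ref{curve}, its members with determinant $L$ are parametrized by an open subset of $\Ext^1(L,\cO_C^{n-1})$. It follows that $\alpha:\cE\to J$ is smooth, with irreducible and unirational fibres.

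By Lemma \ref{model}, applied after dualizing if $r_1=1$, some big open substack $\cU$ of $\cM_x$ is also open in such a stack $\cE$. The projective variety $\overline M$ is normal, being a good quotient of a smooth variety. Hence $\alpha:\overline M\to J$ is surjective, and its general fibre $Y$ is normal, irreducible and unirational. In particular $\alpha_*\cO_{\overline M}=\cO_J$, so $\alpha^*$ is injective.

A smooth projective unirational complex variety is simply connected [S], and so has torsion free Picard group. As $\Pic(Y)$ injects into the Picard group of a resolution, it is torsion free too. Thus a line bundle $L$ whose class in $\Lambda(\overline M)$ is torsion is trivial on the general fibre, and hence over a dense open subset of $J$. By (P1), $L|_{\cU}$ is a combination of prime divisors which do not dominate $J$. Each of these is the pull-back of a prime divisor of $J$, because $\cU\to J$ is smooth and its non-empty fibres are irreducible. Since $\Pic(\overline M)$ injects into $\Pic(\cU)$, the class of $L$ in $\Lambda(\overline M)$ is zero.

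Finally, if $\Lambda(\overline M)=0$, then an ample line bundle comes from $J$, and $\dim\overline M\leq2$. Let $E_1,\dots,E_s$ be the stable factors of a point of $\overline M$. As in Lemma \ref{descent}, they all have discriminant $\Delta$, and $2r^2\Delta=r_1r_2(2x_0-e)>2$. Each $E_i$ moves in a moduli space of dimension $1+2(\rk E_i)^2\Delta\geq2$. Taking direct sums, we get $\dim\overline M\geq4$ if $s\geq2$, while $\dim\overline M=1+2r^2\Delta>3$ if $s=1$. Therefore $\Lambda(\overline M)\neq0$.
\end{proof}

\begin{thebibliography}{[D-N]}

\bibitem[B-H]{BH}
Biswas, I., Hoffmann, N.,
\emph{The line bundles on moduli stacks of principal bundles on a curve,}
Doc. Math. \textbf{15} (2010), pp. 35--72

\bibitem[C-H]{CH}
Coskun, I., Huizenga, J.,
\emph{Existence of semistable sheaves on Hirzebruch surfaces,}
Adv. Math. \textbf{381} (2021); arXiv:1907.06739

\bibitem[D-N]{DN}
Drezet, J.-M., Narasimhan, M. S.,
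\emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques,}
Invent. Math. \textbf{97} (1989), pp. 53--94

\bibitem[H]{H}
Hoffmann, N.,
\emph{The Picard group of a coarse moduli space of vector bundles in positive characteristic,}
arXiv:1204.4418

\bibitem[H-L]{HL}
Huybrechts, D., Lehn, M.,
\emph{The geometry of moduli spaces of sheaves,}
2nd ed., Cambridge University Press (2010)

\bibitem[Q]{Q}
Qin, Z.,
\emph{Moduli of stable sheaves on ruled surfaces and their Picard groups,}
J. reine angew. Math. \textbf{433} (1992), pp. 201--219

\bibitem[S]{S}
Serre, J.-P.,
\emph{On the fundamental group of a unirational variety,}
J. London Math. Soc. \textbf{34} (1959), pp. 481--484

\bibitem[W]{W}
Walter, C.,
\emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces,}
Algebraic geometry (Catania, 1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math. \textbf{200} (1998), pp. 201--211; arXiv:alg-geom/9311005

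\bibitem[Y1]{Y1}
Yoshioka, K.,
\emph{Chamber structure of polarizations and the moduli of stable sheaves on a ruled surface,}
Internat. J. Math. \textbf{7} (1996), pp. 411--431; arXiv:alg-geom/9409008

\bibitem[Y2]{Y2}
Yoshioka, K.,
\emph{The Picard group of the moduli space of stable sheaves on a ruled surface,}
J. Math. Kyoto Univ. \textbf{36} (1996), pp. 279--309

\bibitem[Y3]{Y3}
Yoshioka, K.,
\emph{A note on the moduli of stable sheaves on elliptic ruled surfaces,}
arXiv:2604.26208

\end{thebibliography}
\end{document}
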